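\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Two axioms characterise real JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17C65; Secondary 46L70, 47A12, 46G20, 32M15}
\keywords{real JB$^*$-triple, J$^*$B-triple, complexification, numerical range, triple functional calculus, bounded symmetric domain}

\begin{abstract}
We prove that a real Banach Jordan triple is a real JB$^*$-triple if and only if, for each element $x$, we have $\|\{x,x,x\}\|=\|x\|^3$ and the operator $L(x,x)$ has non-negative spectrum. In particular, the complexification of every J$^*$B-triple is a JB$^*$-triple for a norm extending the given one. This solves two problems posed by Dang and Russo in 1994. An isomorphic version of the theorem yields a real form of Kaup's Riemann mapping theorem.
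\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gelfand--Naimark type recognises a class of concrete objects by a short list of intrinsic axioms. For the open unit balls which are bounded symmetric domains, the axioms were found by Kaup \cite{Kaup83}. A \emph{JB$^*$-triple} is a complex Banach space carrying a continuous product $\{\cdot,\cdot,\cdot\}$, linear and symmetric in the outer variables and conjugate linear in the middle one, for which the operators $L(a,b)=\{a,b,\cdot\}$ obey the \emph{Jordan identity}
\begin{equation}\label{eq Jordan}
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),
\end{equation}
and each $L(x,x)$ is hermitian, has non-negative spectrum and has norm $\|x\|^2$.\smallskip

Hermitian operators make no sense over the reals, and so the real theory rests on an extrinsic definition. Following Isidro, Kaup and Rodr\'iguez-Palacios \cite{IKR}, a \emph{real JB$^*$-triple} is a closed real subtriple of a JB$^*$-triple. The class contains all real C$^*$-algebras, JB-algebras, real Hilbert spaces and real Cartan factors \cite{Kaup97}. To apply the definition, however, one must already have the ambient complex space and its norm.\smallskip

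In 1994, Dang and Russo \cite{DangRusso} proposed intrinsic axioms. By a \emph{real Banach Jordan triple} we mean a real Banach space $E$ with a continuous trilinear product which is symmetric in the outer variables and satisfies \eqref{eq Jordan}. The spectrum $\sigma(T)$ of an operator $T$ on $E$ is that of its complexification. Then $E$ is called a \emph{J$^*$B-triple} if, for all $x,y,z\in E$,
\begin{enumerate}[(J1)]
\item $\|\{x,x,x\}\|=\|x\|^3$;
\item $\|\{x,y,z\}\|\leq \|x\|\,\|y\|\,\|z\|$;
\item $\sigma(L(x,x))\subseteq[0,\infty)$;
\item $\sigma(L(x,y)-L(y,x))\subseteq i\R$.
\end{enumerate}
Every JB$^*$-triple satisfies these axioms, and they pass to closed real subtriples \cite[\S 1]{DangRusso}. Thus every real JB$^*$-triple is a J$^*$B-triple. Dang and Russo left two problems open. \emph{Is the complexification of a J$^*$B-triple a JB$^*$-triple for some norm extending the original one? Is the bidual of a J$^*$B-triple a J$^*$B-triple with a separately weak$^*$-continuous product?}\smallskip

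They solved the first problem for commutative J$^*$B-triples. Peralta \cite{Peralta03} later treated J$^*$B-triples with a unitary element, under the further axiom that each $L(x,x)$ has non-negative numerical range. The finite-dimensional theory is due to Loos \cite[\S 11]{Loos77}, and the corresponding theorems for real C$^*$-algebras and for unital real Jordan $^*$-algebras can be found in the works of Ingelstam \cite{Ingelstam} and Alvermann \cite{Alvermann}. To the best of our knowledge, the general case has remained open. The difficulty is that a J$^*$B-triple has no unit and no order, may have no non-zero tripotents, and has no bidual structure in which to look for them.\smallskip

We answer both questions affirmatively, and we show that half of the axioms are superfluous: a real Banach Jordan triple is a real JB$^*$-triple if and only if it satisfies (J1) and (J3) (see Theorem~\ref{t main} and Corollary~\ref{c Dang Russo}). This comes from a more general statement. Suppose that
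\begin{enumerate}[$(a)$]
\item there is $m>0$ with $\|\{x,x,x\}\|\geq m\|x\|^3$ for all $x\in E$;
\item each $L(x,x)$ has non-negative spectrum on the closed subtriple generated by $x$.
\end{enumerate}
Then $E$ is a real JB$^*$-triple for an explicit equivalent norm (see Proposition~\ref{p one element} and Theorem~\ref{t isomorphic}).\smallskip

Our method has features in common with the recent proof, by Li, Liu and Peralta \cite{LLP}, that a JB$^*$-triple with numerical index one is commutative. Their idea is to read algebraic structure from the numerical ranges of the inner operators $L(a,b)$. The missing tripotents are replaced by elements cut out with the triple functional calculus, notably by truncation, and these elements give an inner operator whose numerical radius is too small for its norm. The results of \cite{LLP} presuppose a JB$^*$-triple and cannot be quoted here, but a similar device appears twice in our proof. A first truncation turns numerical range inequalities on $E$ into a lower bound for cubes in the complexification. A second one shows that negative spectrum in the complexification would produce a non-zero inner operator with numerical radius zero. The numerical range inequalities themselves (Proposition~\ref{p numerical range}) are the main new ingredient. They show, in particular, that the additional axiom of \cite{Peralta03} always holds.\smallskip

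As a by-product we obtain axioms which mention only the norm: (J3) can be replaced by the requirement that $x\mapsto x-\{x,x,x\}$ maps the closed unit ball into itself (see Corollary~\ref{c equivalences}).\smallskip

We finish with a geometric application. If all the vector fields $x\mapsto a-\{x,a,x\}$ are complete on a bounded open neighbourhood of zero in a real Banach Jordan triple, then this neighbourhood is convex, and it is the open unit ball of a real JB$^*$-triple (see Theorem~\ref{t domains}).

\subsection*{Background: the subtriple generated by one element}\ \smallskip

\noindent All Banach spaces are assumed to be non-zero. For a real or complex Banach space $X$ we set
$$\Pi(X)=\{(x,\phi)\in X\times X^*:\|x\|=\|\phi\|=\phi(x)=1\}.$$
The \emph{numerical range} of a bounded operator $T$ on $X$ is $W(T)=\{\phi(Tx):(x,\phi)\in\Pi(X)\}$. We have $W(T)\subseteq\{\lambda:\re\lambda\geq0\}$ if and only if $\|e^{-tT}\|\leq1$ for all $t\geq0$. When $X$ is complex, $T$ is \emph{hermitian} if $W(T)\subseteq\R$, or equivalently, if $e^{itT}$ is an isometry for every $t\in\R$. For hermitian $T$, the theorems of Vidav and Sinclair give
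\begin{equation}\label{eq hermitian}
\overline{\operatorname{co}}\,W(T)=\operatorname{co}\sigma(T)\quad\hbox{and}\quad \|T\|=\max\{|\lambda|:\lambda\in\sigma(T)\}.
\end{equation}
These facts can be found in \cite[\S\S 3, 5 and 9]{BD} and \cite{Sinclair}.\smallskip

Two elementary remarks on spectra will be used freely. If $\sigma(T)\subseteq\R$, the resolvent set of $T$ is connected, and hence the spectrum of the restriction of $T$ to a closed invariant subspace lies in $\sigma(T)$. If a complex linear operator $T$ is regarded as a real linear one, its spectrum becomes $\sigma(T)\cup\{\bar\lambda:\lambda\in\sigma(T)\}$, so the two spectra agree as soon as one of them is real.\smallskip

Let $E$ be a real Banach Jordan triple, and fix $M>0$ with $\|\{x,y,z\}\|\leq M\|x\|\|y\|\|z\|$. We write $Q(x,z)y=\{x,y,z\}$ and $Q(x)=Q(x,x)$. The \emph{Bergman operator} of $x$ is $B(x,x)=I-2L(x,x)+Q(x)^2$. We need the following standard consequences of \eqref{eq Jordan} (cf. \cite[\S 2]{Loos75}, where the product is normalised differently):
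\begin{align}
L(x,y)Q(x)&=Q(x)L(y,x)=Q(Q(x)y,x),\label{eq I1}\\
2L(x,y)L(x,z)&=L(Q(x)y,z)+Q(x)Q(y,z),\label{eq I2}\\
2L(z,x)L(y,x)&=L(z,Q(x)y)+Q(y,z)Q(x).\label{eq I3}
\end{align}
To check them at a vector $u$, expand by \eqref{eq Jordan} the products $\{x,y,\{x,u,x\}\}$ and $\{x,u,\{x,y,x\}\}$ for the first, $\{u,z,\{x,y,x\}\}$ for the second, and the sum $\{y,x,\{u,x,z\}\}+\{u,x,\{y,x,z\}\}$ for the third.\smallskip

The odd powers of $x$ are $x^{[2k+1]}=L(x,x)^kx$ ($k\geq 0$). They satisfy
\begin{equation}\label{eq powers}
\{x^{[k]},x^{[l]},x^{[n]}\}=x^{[k+l+n]}\qquad(k,l,n\hbox{ odd})
\end{equation}
(see \cite[\S 1.2]{Chu}), so their closed real linear span $E_x$ is the closed subtriple generated by $x$. We put
$$L_x=L(x,x)|_{E_x},\qquad \Sigma(x)=\sigma(L_x)\cup\{0\},\qquad \rho(x)=\lim_{n\ \mathrm{odd}}\|x^{[n]}\|^{1/n},$$
with $\Sigma(0)=\{0\}$. The Gelfand theory of $E_x$ is familiar under stronger hypotheses \cite{Kaup83,DangRusso}. Let us derive the version we need, including the existence of the limit.\smallskip

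Take a real polynomial $q$, and set $y=q(L_x)x$ and $r=\max_{\lambda\in\Sigma(x)}|\lambda|^{1/2}|q(\lambda)|$. By \eqref{eq powers}, the operator $T=L(y,y)|_{E_x}$ equals $L_xq(L_x)^2$, so its spectral radius is $r^2$. For $n=2k+1$ we also have $T^n=L(y^{[n]},y^{[n]})|_{E_x}$ and $y^{[n]}=T^ky$. Therefore
$$M^{-1/2}r^n\leq\|y^{[n]}\|\leq\|T^k\|\,\|y\|.$$
It follows that $\rho(y)$ exists, that $\rho(y)\leq M^{1/2}\|y\|$, and that
\begin{equation}\label{eq rho}
\rho(q(L_x)x)=\max_{\lambda\in\Sigma(x)}|\lambda|^{1/2}|q(\lambda)|.
\end{equation}
Note that $\rho(tx)=|t|\rho(x)$ for $t\in\R$ and $\rho(x^{[n]})=\rho(x)^n$. The function $\rho$ is unchanged by an equivalent renorming, and it is preserved by bounded triple automorphisms. If $\|a^{[3]}\|\geq m\|a\|^3$ for all $a\in E$, iteration gives $m^{1/2}\|x^{[3^k]}\|\geq(m^{1/2}\|x\|)^{3^k}$, whence $\rho(x)\geq m^{1/2}\|x\|$. Similarly, (J1) gives $\rho(x)=\|x\|$.\smallskip

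Next let $\zeta\in\CC$ with $\zeta^2\in\Sigma(x)$. By \eqref{eq rho}, the rule $q(L_x)x\mapsto\zeta q(\zeta^2)$ extends to a bounded real linear map $\chi:E_x\to\CC$, and $\chi\{a,b,c\}=\chi(a)\chi(b)\chi(c)$ by \eqref{eq powers}. We call a map with these properties a \emph{character} of $E_x$. If $\zeta^2\notin[0,\infty)$, then either $\zeta$ is purely imaginary and non-zero, or $\zeta$ and $\zeta^3$ span $\CC$ over $\R$. In both cases $\chi$ takes the value $i$.\smallskip

Assume finally that $\|\cdot\|\leq C\rho$ on $E$. Then $M^{-1/2}\rho(x)^n\leq\|x^{[n]}\|\leq C\rho(x)^n$, so the limit defining $\rho$ is uniform on bounded sets, and $\rho$ is uniformly continuous on them. Suppose also that $\Sigma(x)\subseteq\R$ and that $g:\Sigma(x)\to\R$ is continuous. If real polynomials $q_n$ converge to $g$ uniformly on $\Sigma(x)$, then \eqref{eq rho} shows that $q_n(L_x)x$ converges to an element $g\cdot x$ of $E_x$ depending only on $g$ and $x$. This is the \emph{triple functional calculus} at $x$. The following statement summarises the discussion.

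\begin{proposition}\label{p one element}
Let $E$ be a real Banach Jordan triple, and let $x\in E$.
\begin{enumerate}[$(a)$]
\item We have $\rho\leq M^{1/2}\|\cdot\|$. If $\|a^{[3]}\|\geq m\|a\|^3$ for all $a\in E$, then $\rho\geq m^{1/2}\|\cdot\|$. If {\rm(J1)} holds, then $\rho=\|\cdot\|$.
\item Whenever $\zeta^2\in\Sigma(x)$, some character of $E_x$ maps $x$ to $\zeta$. If $\Sigma(x)\not\subseteq[0,\infty)$, there are a character $\chi$ of $E_x$ and $a\in E_x$ with $\chi(a)=i$.
\item Suppose that $\|\cdot\|\leq C\rho$. Then $\rho$ is uniformly continuous on bounded sets. If $\Sigma(x)\subseteq\R$, the map $g\mapsto g\cdot x$ is linear on $C(\Sigma(x),\R)$, and
$$\rho(g\cdot x)=\max_{\lambda\in\Sigma(x)}|\lambda|^{1/2}|g(\lambda)|,\qquad \{f\cdot x,g\cdot x,h\cdot x\}=(\iota fgh)\cdot x,$$
where $\iota(\lambda)=\lambda$.
\end{enumerate}
\end{proposition}

\section{The complexification of a positive Banach Jordan triple}

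We call a real Banach Jordan triple $E$ \emph{positive} if $\Sigma(x)\subseteq[0,\infty)$ for every $x\in E$, and \emph{uniformly positive} if, in addition, $\|\cdot\|\leq C\rho$ for some constant $C$. Our goal is to show that in the latter case $\rho$ is a norm and $(E,\rho)$ is a real JB$^*$-triple. We start with a lemma that passes from $E_x$ to the whole space. It is a real variant of the spectral inclusions in \cite[\S 3]{Kaup83}, and we include its proof.

\begin{lemma}\label{l spectrum}
Let $x$ be an element of a real Banach Jordan triple $E$, and let $J\subseteq\R$ be a compact interval containing $0$. Suppose that there is $K$ with $\|q(L_x)x\|\leq K\max_J|q|$ for every real polynomial $q$. Then $\sigma(L(x,x))\subseteq J$. If $1\notin J$, then $B(x,x)$ is invertible.
\end{lemma}

\begin{proof}
Put $R=Q(x)^2$, $T_0=I$, and $T_k=L(x^{[2k-1]},x)$, $T_k'=L(x,x^{[2k-1]})$ for $k\geq1$. By \eqref{eq I1}, $T_1$ commutes with $R$, and $Q(x^{[2k-1]},x)=Q(x)T_{k-1}$ for $k\geq 1$. Hence \eqref{eq I2} and \eqref{eq Jordan} give
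$$T_{k+1}=2T_k'T_1-RT_{k-1}\quad\hbox{and}\quad T_{k+1}-T_{k+1}'=[T_k',T_1]\qquad(k\geq1).$$
By induction, $T_k=T'_k$ is a polynomial in $T_1$ and $R$, and $T_{k+1}=2T_1T_k-RT_{k-1}$.\smallskip

Choose a maximal commutative algebra $\mathcal{A}$ of bounded operators on the complexification of $E$ containing $T_1$ and $R$. Spectra can be computed in $\mathcal{A}$. Let $\omega$ be a non-zero multiplicative functional on $\mathcal{A}$, and choose $s,t\in\CC$ with $s+t=2\omega(T_1)$ and $st=\omega(R)$. The recursion yields $\omega(T_k)=\frac12(s^k+t^k)$, and so $\omega(L(q(L_x)x,x))=\frac12(sq(s)+tq(t))$. Thus there is $K'$ such that
\begin{equation}\label{eq two points}
|sq(s)+tq(t)|\leq K'\max_J|q|
\end{equation}
for all real polynomials $q$, and, after doubling $K'$, for all complex ones.\smallskip

Suppose that $s\notin J$, so that $s\neq0$. Some closed disc contains $J$ and misses $s$, and hence there is a polynomial $h$ with $h(s)=1$ and $\max_J|h|<1$. For large $n$, inequality \eqref{eq two points} fails for $q=h^n$ if $t=s$, and for $q(\lambda)=(\lambda-t)h(\lambda)^n$ if $t\neq s$. Therefore $s\in J$, and likewise $t\in J$. Both conclusions follow, because $\omega(L(x,x))=\frac12(s+t)$ and $\omega(B(x,x))=(1-s)(1-t)$.
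\end{proof}

If $E$ is uniformly positive, \eqref{eq rho} shows that the lemma applies to every $x$ with $J=[0,\rho(x)^2]$. Since $\rho(x)^2\in\sigma(L_x)$ for $x\neq0$, we obtain
\begin{equation}\label{eq global spectrum}
\rho(x)^2\in\sigma(L(x,x))\subseteq[0,\rho(x)^2]\qquad(x\in E).
\end{equation}
In this case the set
$$D=\{x\in E:\rho(x)<1\}$$
is a bounded symmetric open neighbourhood of zero, although we do not yet know that it is convex. For $a\in E$ consider the vector field $X_a(x)=a-Q(x)a$. We say that $X_a$ is \emph{complete} on a set $\Omega$ if each maximal integral curve starting in $\Omega$ is defined on $\R$ and stays in $\Omega$. The next proof uses the infinitesimal form of the classical transformation rule for Bergman operators (cf. \cite{Loos77}).

\begin{lemma}\label{l complete}
Let $E$ be a uniformly positive real Banach Jordan triple. Then $X_a$ is complete on $D$ for every $a\in E$.
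\end{lemma}

\begin{proof}
By Lemma~\ref{l spectrum}, $B(x,x)$ is invertible for $x\in D$. If $\rho(x)=1$, then $1$ is a boundary point of $\sigma(L_x)$, and hence an approximate eigenvalue. As $B(x,x)$ restricts to $(I-L_x)^2$ on $E_x$, it is not invertible in this case.\smallskip

Let $x=x(t)$ be a maximal integral curve of $X_a$ with $x(0)\in D$. Write $v=a-Q(x)a$ and $B(t)=B(x(t),x(t))$. Using first \eqref{eq I1}, and then \eqref{eq I2} and \eqref{eq I3}, we get
$$\begin{aligned}
\tfrac12B'&=-L(v,x)-L(x,v)+Q(v,x)Q(x)+Q(x)Q(v,x)\\
&=-L(x,a)+\big(L(Q(x)a,x)+Q(x)Q(a,x)\big)-L(x,a)Q(x)^2\\
&\quad-L(a,x)+\big(L(x,Q(x)a)+Q(a,x)Q(x)\big)-Q(x)^2L(a,x)\\
&=-L(x,a)B-BL(a,x).
\end{aligned}$$
Consequently $B(t)=U_1(t)B(0)U_2(t)$, where $U_1'=-2L(x,a)U_1$, $U_2'=-2U_2L(a,x)$ and $U_1(0)=U_2(0)=I$. Fundamental solutions of linear equations are invertible, so $B(t)$ is always invertible. The continuous function $\rho(x(t))$ therefore never takes the value $1$, and the curve stays in $D$. It is defined on $\R$ because $D$ is bounded and $X_a$ is bounded and Lipschitz on bounded sets.
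\end{proof}

Let $|\cdot|$ denote the Minkowski functional of the convex hull of $D$. It is an equivalent norm on $E$ with $|\cdot|\leq\rho$, and it is the original norm when (J1) holds. We use the same symbol for the associated norms of functionals and operators. We can now estimate the numerical ranges of the inner operators. The estimates come from second derivatives along two kinds of curves which cannot leave the unit ball.

\begin{proposition}\label{p numerical range}
Let $E$ be a uniformly positive real Banach Jordan triple, and let $y\in E$. Then the operators
$$L(y,y)-Q(y),\qquad 2L(y,y)+Q(y),\qquad L(y,y),\qquad 2L(y,y)-Q(y)$$
have non-negative numerical range on $(E,|\cdot|)$.
\end{proposition}

\begin{proof}
Denote the first two operators by $S_1$ and $S_2$. The other two are $\frac13(S_1+S_2)$ and $\frac13(4S_1+S_2)$, so it suffices to deal with $S_1$ and $S_2$.\smallskip

Call a sequence $(x_n,\phi_n)$ in $D\times E^*$ \emph{norming} if $|\phi_n|\leq1$ and $\phi_n(x_n)\to1$. We claim that a bounded operator $S$ has non-negative numerical range provided that $\liminf\phi_n(Sx_n)\geq0$ for every norming sequence. Indeed, the norm of an operator on $(E,|\cdot|)$ can be computed on $D$, so we may choose $x_n\in D$ and $|\phi_n|\leq1$ with
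$$\phi_n(x_n-n^{-1}Sx_n)\geq|I-n^{-1}S|-n^{-2}.$$
This sequence is norming. For $(u,\psi)\in\Pi(E,|\cdot|)$ we have
$$1-n^{-1}\psi(Su)\leq|I-n^{-1}S|\leq1-n^{-1}\phi_n(Sx_n)+n^{-2}.$$
Thus $\psi(Su)\geq\phi_n(Sx_n)-n^{-1}$, and the claim follows.\smallskip

We shall also use the following fact. If functions $h_n:[-t_0,t_0]\to(-\infty,1]$ have uniformly bounded derivatives of orders one to three, and $h_n(0)\to1$, then
\begin{equation}\label{eq calculus}
h_n'(0)\to0\quad\hbox{and}\quad\limsup h_n''(0)\leq0.
\end{equation}
For, by Taylor's formula, each cluster point $(\alpha,\beta)$ of $(h_n'(0),h_n''(0))$ satisfies $\alpha t+\frac12\beta t^2\leq K|t|^3$ on $[-t_0,t_0]$ for some constant $K$.\smallskip

Fix a norming sequence $(x_n,\phi_n)$. Given a bounded sequence $(a_n)$ in $E$, let $\gamma_n$ be the integral curve of $X_{a_n}$ with $\gamma_n(0)=x_n$. By Lemma~\ref{l complete} it stays in $D$, so $h_n=\phi_n\circ\gamma_n\leq1$. The derivatives of $\gamma_n$ are fixed continuous polynomials in $\gamma_n$ and $a_n$, and hence \eqref{eq calculus} applies. Its first half gives
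\begin{equation}\label{eq tangent}
\phi_n(a_n-Q(x_n)a_n)\to0\quad\hbox{for every bounded sequence }(a_n).
\end{equation}
For the constant sequence $a_n=y$, identity \eqref{eq I1} shows that
$$\gamma_n''(0)=-2\{x_n,y,y-Q(x_n)y\}=-2L(y,y)x_n+2Q(x_n)Q(y)x_n.$$
The second half of \eqref{eq calculus}, together with \eqref{eq tangent} for $a_n=Q(y)x_n$, now yields $\liminf\phi_n(S_1x_n)\geq0$.\smallskip

For $S_2$ we use the functional calculus. Since $\rho$ is uniformly continuous on bounded sets, there is $t_0>0$ such that $u_n(t)=x_n+ty$ satisfies $\rho(u_n(t))\leq2$ for all $n$ and all $|t|\leq t_0$. Then $\Sigma(u_n(t))\subseteq[0,4]$, and on this interval $\lambda^{1/2}|3-\lambda|\leq2$. It follows from \eqref{eq rho} that
$$h_n(t):=\tfrac12\phi_n\big(3u_n(t)-u_n(t)^{[3]}\big)\leq\tfrac12\rho\big(3u_n(t)-u_n(t)^{[3]}\big)\leq1.$$
Taking $a_n=x_n$ in \eqref{eq tangent} we see that $\phi_n(x_n^{[3]})\to1$, so $h_n(0)\to1$. The $h_n$ are cubic polynomials with bounded coefficients, and $h_n''(0)=-\phi_n(S_2x_n)$. By \eqref{eq calculus}, $\liminf\phi_n(S_2x_n)\geq0$.
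\end{proof}

The \emph{complexification} of $E$ is the space $E_{\CC}=E\oplus iE$, with the product extended so as to be complex linear in the outer variables and conjugate linear in the middle one. The Jordan identity persists, since both sides of \eqref{eq Jordan} are linear in $a,x$ and conjugate linear in $b,y$. The conjugation $z=x+iy\mapsto\bar z=x-iy$ preserves the product. Forgetting the complex scalars, we may regard $E_{\CC}$ as a real Banach Jordan triple, so that $\Sigma(z)$ and $\rho(z)$ are defined for all $z\in E_{\CC}$.

\begin{theorem}\label{t isomorphic}
Let $E$ be a uniformly positive real Banach Jordan triple. Then $\rho$ is a complex norm on $E_{\CC}$, and $(E_{\CC},\rho)$ is a JB$^*$-triple. In particular, $E$ is a real JB$^*$-triple for the equivalent norm $\rho$.
\end{theorem}

\begin{proof}
Write $V=E_{\CC}$, and extend $|\cdot|$ to a complete complex norm on $V$ by $|z|=\max_{\theta\in\R}|\re(e^{i\theta}z)|$. We begin by proving that
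\begin{equation}\label{eq cube}
|z^{[3]}|\geq\tfrac18|z|^3\qquad(z\in V).
\end{equation}

Let $(x,\psi)\in\Pi(E,|\cdot|)$. We truncate $x$ at height $\frac12$. Define $g(\lambda)=1$ for $0\leq\lambda\leq\frac14$ and $g(\lambda)=\frac12\lambda^{-1/2}$ for $\lambda\geq\frac14$. By Proposition~\ref{p one element}$(c)$, $\psi(g\cdot x)\leq\rho(g\cdot x)\leq\frac12$. The function $g(\lambda)+4\lambda-1$ is non-negative and equals $4\lambda$ near zero, so it has the form $\lambda h(\lambda)^2$ with $h$ real and continuous on $[0,\infty)$. Thus
$$g\cdot x+4x^{[3]}-x=L(h\cdot x,h\cdot x)x.$$
By Proposition~\ref{p numerical range}, $\psi$ is non-negative at this element, and therefore $\psi(x^{[3]})\geq\frac18$. For every $y\in E$ we have
$$\re\big((x+iy)^{[3]}\big)=x^{[3]}+\big(2L(y,y)-Q(y)\big)x.$$
Another application of Proposition~\ref{p numerical range} shows that the value of $\psi$ at this element is at least $\frac18$. By homogeneity, $|\re(z^{[3]})|\geq\frac18|\re z|^3$ for all $z\in V$. Since $(e^{i\theta}z)^{[3]}=e^{i\theta}z^{[3]}$, this proves \eqref{eq cube}.\smallskip

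By \eqref{eq cube} and Proposition~\ref{p one element}$(a)$, there are $c_1,c_2>0$ with
\begin{equation}\label{eq equivalent}
c_1|z|\leq\rho(z)\leq c_2|z|\qquad(z\in V).
\end{equation}
Let $G$ be the group of bounded complex linear triple automorphisms of $V$. Its elements preserve $\rho$, so $G$ is uniformly bounded by \eqref{eq equivalent}. Hence $\|z\|_G=\sup_{T\in G}|Tz|$ is an equivalent norm for which $G$ acts by isometries. The Jordan identity says that $iL(z,z)$ is a triple derivation, and so $e^{itL(z,z)}\in G$ for $t\in\R$. It follows that every $L(z,z)$ is hermitian on $(V,\|\cdot\|_G)$. In particular, $\Sigma(z)\subseteq\R$. From now on numerical ranges refer to $\|\cdot\|_G$. For $x\in E$, the operator $L(x,x)$ on $V$ is the complexification of the one on $E$, so \eqref{eq global spectrum} and \eqref{eq hermitian} give
\begin{equation}\label{eq real elements}
W(L(x,x))\subseteq[0,\infty)\qquad(x\in E).
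\end{equation}

We show next that $V$ is positive. The argument is modelled on the proof, due to Fukamiya, Kelley--Vaught and Kaplansky, that $a^*a\geq0$ in a C$^*$-algebra (see \cite{DoranBelfi}). Suppose that $\Sigma(z)$ contains a negative number, and truncate again: put $f(\lambda)=\min\{\lambda,0\}$ and $w=f\cdot z$. Proposition~\ref{p one element}$(c)$ applies to $V$ by \eqref{eq equivalent}, and it shows that $w\neq0$. It also shows that $q(L_w)w=\big(q(\iota f^2)f\big)\cdot z$ for every real polynomial $q$. The function $\iota f^2$ maps $\Sigma(z)$ into $J=[-\rho(w)^2,0]$, whence
$$\rho(q(L_w)w)\leq\rho(w)\max_J|q|.$$
By \eqref{eq equivalent} and Lemma~\ref{l spectrum}, $\sigma(L(w,w))\subseteq J$. Applying the conjugation we get $\sigma(L(\bar w,\bar w))\subseteq J$. Both operators are hermitian, so their numerical ranges lie in $(-\infty,0]$. On the other hand, writing $w=u+iv$ with $u,v\in E$, we have
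$$L(w,w)+L(\bar w,\bar w)=2L(u,u)+2L(v,v).$$
In view of \eqref{eq real elements}, this forces $W(L(u,u))=W(L(v,v))=\{0\}$. By \eqref{eq hermitian} these two operators vanish. Then $u^{[3]}=v^{[3]}=0$, and \eqref{eq cube} gives $w=0$, which is a contradiction.\smallskip

Thus $V$ is uniformly positive, and \eqref{eq global spectrum} holds in $V$. Together with \eqref{eq hermitian}, it shows that, for each $(e,\varphi)\in\Pi(V,\|\cdot\|_G)$, the sesquilinear form $(z,z')\mapsto\varphi\{z,z',e\}$ is positive semidefinite, and that
$$\rho(z)=\sup\big\{(\varphi\{z,z,e\})^{1/2}:(e,\varphi)\in\Pi(V,\|\cdot\|_G)\big\}.$$
We conclude as in the complex theory \cite{Kaup83}. Being a supremum of complex seminorms, $\rho$ is a complex seminorm, and by \eqref{eq equivalent} it is an equivalent norm. Since $G$ preserves $\rho$, each $L(z,z)$ is hermitian on $(V,\rho)$ too. Its spectrum is non-negative with maximum $\rho(z)^2$, so by \eqref{eq hermitian} its operator norm is $\rho(z)^2$. Hence $(V,\rho)$ is a JB$^*$-triple, and $E$ is a closed real subtriple of it.
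\end{proof}

The intrinsic description of real JB$^*$-triples announced in the introduction is the isometric case of the preceding theorem.

\begin{theorem}\label{t main}
A real Banach Jordan triple $E$ is a real JB$^*$-triple if and only if
$$\|\{x,x,x\}\|=\|x\|^3\quad\hbox{and}\quad\sigma(L(x,x))\subseteq[0,\infty)\qquad\hbox{for all }x\in E.$$
In this case $E_{\CC}$ is a JB$^*$-triple for a norm extending that of $E$.
\end{theorem}

\begin{proof}
The two conditions are necessary, since real JB$^*$-triples are J$^*$B-triples \cite[\S 1]{DangRusso}. Conversely, the first one gives $\rho=\|\cdot\|$ on $E$ by Proposition~\ref{p one element}$(a)$. The second one implies that $E$ is positive, because $E_x$ is invariant under $L(x,x)$. So Theorem~\ref{t isomorphic} applies.
\end{proof}

Neither condition can be omitted, as the products $\{x,y,z\}=0$ and $\{x,y,z\}=-xyz$ on $\R$ show. We can now answer the two questions in \cite{DangRusso}.

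\begin{corollary}\label{c Dang Russo}
The J$^*$B-triples are precisely the real JB$^*$-triples. For each J$^*$B-triple $E$ the following statements hold:
\begin{enumerate}[$(a)$]
\item $E_{\CC}$ is a JB$^*$-triple for a norm extending that of $E$.
\item $E^{**}$ is a J$^*$B-triple for a separately weak$^*$-continuous product extending that of $E$.
\item $E$ is isometrically isomorphic to a closed real subtriple of an $\ell_\infty$-sum of Cartan factors.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion and $(a)$ are contained in Theorem~\ref{t main}. The bidual of the JB$^*$-triple $V=E_{\CC}$ is a JB$^*$-triple containing $V$ as a subtriple \cite{Dineen}, and its product is separately weak$^*$-continuous \cite{BartonTimoney}. Hence the weak$^*$-closure of $E$ in $V^{**}$ is a real subtriple. This closure identifies with $E^{**}$, isometrically and for the weak$^*$ topologies, which proves $(b)$. Finally, every JB$^*$-triple embeds isometrically as a subtriple of an $\ell_\infty$-sum of Cartan factors \cite{FriedmanRusso}, so $(c)$ follows from $(a)$.
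\end{proof}

The spectral axiom has several substitutes. In the next list, $(v)$ is the numerical positivity considered in \cite{Peralta03}, while $(vi)$ involves nothing but the norm and the cube.

\begin{corollary}\label{c equivalences}
Let $E$ be a real Banach Jordan triple satisfying {\rm(J1)}. Then the following are equivalent:
\begin{enumerate}[$(i)$]
\item $E$ is a real JB$^*$-triple.
\item $E$ is a J$^*$B-triple.
\item $E$ is positive.
\item $E_x$ is a real JB$^*$-triple for every non-zero $x\in E$.
\item $W(L(x,x))\subseteq[0,\infty)$ for every $x\in E$.
\item $\|x-\{x,x,x\}\|\leq1$ whenever $\|x\|\leq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $\rho=\|\cdot\|$. The implications $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(i)$ were obtained in the proof of Theorem~\ref{t main}. Since $\Sigma(x)$ depends only on $E_x$, we also have $(i)\Rightarrow(iv)\Rightarrow(iii)$. Furthermore, $(iii)$ implies $(v)$ by Proposition~\ref{p numerical range}, and it implies $(vi)$ by \eqref{eq rho}.\smallskip

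Suppose that $(iii)$ fails. By Proposition~\ref{p one element}$(b)$ there are $x\in E$, a character $\chi$ of $E_x$ and a norm-one element $a\in E_x$ with $\chi(a)=is$ for some $s>0$. Then $\chi(e^{-tL(a,a)}a)=is\,e^{ts^2}$ is unbounded for $t\geq0$, so $(v)$ fails. Now put $a_0=a$ and $a_{n+1}=a_n-a_n^{[3]}$. We have $\chi(a_n)=is_n$, where $s_0=s$ and $s_{n+1}=s_n+s_n^3$. As $s_n\to\infty$, the sequence $(a_n)$ is unbounded, and $(vi)$ fails as well.
\end{proof}

We close with the geometric meaning of Theorem~\ref{t isomorphic}. Kaup's Riemann mapping theorem \cite{Kaup83} realises every complex bounded symmetric domain as the open unit ball of a JB$^*$-triple, and on this ball the vector fields $X_a$ are complete. Real bounded symmetric domains are usually defined as the real parts of such balls with respect to a conjugation (cf. \cite{Loos77,Kaup97}). The next result produces the complex domain from the real one. No convexity is assumed, and there is no hypothesis on norms or spectra.

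\begin{theorem}\label{t domains}
Let $E$ be a real Banach Jordan triple, and let $\Omega$ be a bounded open subset of $E$ containing $0$. Then the following are equivalent:
\begin{enumerate}[$(a)$]
\item $X_a$ is complete on $\Omega$ for every $a\in E$.
\item $\Omega$ is the open unit ball of an equivalent norm for which $E$ is a real JB$^*$-triple.
\end{enumerate}
In this case $\Omega$ is the intersection of $E$ with the open unit ball of the JB$^*$-triple $(E_{\CC},\rho)$.
\end{theorem}

\begin{proof}
If $(b)$ holds, then $E$ is uniformly positive and $\Omega=D$, so $(a)$ follows from Lemma~\ref{l complete}.\smallskip

Assume $(a)$, and let $x\in E$ and $a\in E_x$. An integral curve $\gamma$ of $X_a$ starting in $\Omega\cap E_x$ is defined on $\R$, and it stays in $E_x$ because $X_a$ maps this closed subspace into itself. Hence, for each character $\chi$ of $E_x$, the function $f=\chi\circ\gamma$ satisfies
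\begin{equation}\label{eq Riccati}
f'=\chi(a)(1-f^2)\quad\hbox{on all of }\R.
\end{equation}
If $\chi(a)=i$ and $\gamma(0)=0$, then $f(t)=i\tan t$ for $|t|<\pi/2$, which is impossible. By Proposition~\ref{p one element}$(b)$, $E$ is positive.\smallskip

We show next that $\Omega$ contains every $x$ with $\rho(x)<1$. For an odd holomorphic function $F(\zeta)=\sum c_n\zeta^n$ on the unit disc with real coefficients, put $F(x)=\sum c_nx^{[n]}$. Fix $r$ with $\rho(x)<r<1$. By the Cauchy estimates, the series converges absolutely and $\|F(x)\|\leq K\max_{|\zeta|\leq r}|F(\zeta)|$, with $K$ independent of $F$. By \eqref{eq powers}, this calculus takes products of three functions to triple products. The function $A=\artanh$ maps the disc into the strip $|\operatorname{Im}\zeta|<\pi/4$, so the calculus applies to $A$ and to $F_t=\tanh(tA)$ for $0\leq t\leq1$. Since $\partial_tF_t=A-F_tAF_t$ uniformly on $|\zeta|\leq r$, the curve $t\mapsto F_t(x)$ is an integral curve of $X_{A(x)}$. It joins $0$ to $x$, and therefore $x\in\Omega$.\smallskip

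As $\Omega$ is bounded and $\rho$ is homogeneous, we deduce that $\|\cdot\|\leq C\rho$ for some $C$. By Theorem~\ref{t isomorphic}, $(E,\rho)$ is a real JB$^*$-triple, and its open unit ball $D$ lies in $\Omega$. If $D\neq\Omega$, the open set $\Omega$ contains a point $x$ with $\rho(x)>1$. Take a character $\chi$ of $E_x$ with $\chi(x)=\rho(x)$, and let $a=-x/\rho(x)$ and $\gamma(0)=x$. Then \eqref{eq Riccati} reads $f'=f^2-1$ with $f(0)>1$, and its solution blows up in finite time. This contradiction proves that $\Omega=D$.
\end{proof}

Taking for $\Omega$ the open unit ball, we can compress all the metric and spectral axioms into one tangency condition. In complex Banach spaces, conditions of this kind are a known test for the completeness of holomorphic vector fields (cf. \cite{Stacho}).

\begin{corollary}\label{c tangency}
A real Banach Jordan triple $E$ is a real JB$^*$-triple if and only if $\phi\{x,a,x\}=\phi(a)$ for all $a\in E$ and all $(x,\phi)\in\Pi(E)$.
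\end{corollary}

\begin{proof}
For the necessity, apply \eqref{eq tangent} to the norming sequence $((1-\frac1n)x,\phi)$. For the sufficiency, let $\gamma$ be an integral curve of $X_a$ with $\|\gamma(0)\|<1$. If $\gamma(t)\neq0$, the right derivative of $\|\gamma\|$ at $t$ equals $\phi(\gamma'(t))$ for some $\phi$ with $(\gamma(t)/\|\gamma(t)\|,\phi)\in\Pi(E)$. By hypothesis, this number is $(1-\|\gamma(t)\|^2)\phi(a)$. If $\gamma(t)=0$, the right derivative is $\|a\|$. So, as long as $\gamma$ remains in the open unit ball,
$$\artanh\|\gamma(t)\|\leq\artanh\|\gamma(0)\|+t\|a\|\qquad(t\geq0).$$
Thus $\gamma$ cannot reach the sphere in finite time, and replacing $a$ by $-a$ takes care of negative times. Every $X_a$ is therefore complete on the open unit ball, and Theorem~\ref{t domains} gives the conclusion.
\end{proof}

\end{document}
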